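# Harada's conjecture for linear and unitary groups, almost all simple groups, and metanilpotent groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite group $G$ put
$$h(G)=\prod_{K\in\mathrm{Cl}(G)}|K|\Big/\prod_{\chi\in\mathrm{Irr}(G)}\chi(1).$$
Harada [Ha, Conjecture II] conjectured that $h(G)$ is an integer. The principal known cases are:

* the simple groups in the ATLAS (Chigira, see [Ha]);
* symmetric and alternating groups (Hida [Hi]);
* groups with abelian Sylow subgroups (Kiyota [Ki]);
* $\mathrm{GL}_n(q)$ and $\mathrm{GU}_n(q)$ (Hida–Sugimoto [HS], after Sugimoto [Su] for large $q$);
* nilpotent groups (the recent preprint [Nil]).

We prove the following. Write $\mathrm{GL}^+=\mathrm{GL}$ and $\mathrm{GL}^-=\mathrm{GU}$, and likewise for $\mathrm{SL}$.

**Theorem A.** *Let $\mathrm{SL}_n^\varepsilon(q)\le H\le \mathrm{GL}_n^\varepsilon(q)$ and let $Z\le H$ consist of scalars. Then $h(H/Z)$ is an integer. In particular, the conjecture holds for $\mathrm{SL}_n(q)$, $\mathrm{PGL}_n(q)$, $\mathrm{PSL}_n(q)$ and their unitary analogues, for all $n$ and $q$.*

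**Theorem B.** *Harada's conjecture holds for all but finitely many finite simple groups.*

**Theorem C.** *Harada's conjecture holds for all metanilpotent groups, in particular for all supersolvable groups.*

Theorems A and B rest on an inequality valid for every finite group. For a prime $\ell$, extend the valuation $v_\ell$ to $\overline{\mathbb Q}$ and put
$$c_\ell(\chi)=\min_{g\in G}v_\ell(\chi(g)).$$
Let $k(G)$, $l(G)$ and $\mathrm{bl}(G)$ be the numbers of classes, $\ell$-regular classes and $\ell$-blocks of $G$.

**Theorem D.** *For every finite group $G$ and prime $\ell$,*
$$v_\ell(h(G))\ \ge\ l(G)-\mathrm{bl}(G)-\sum_{\chi\in\mathrm{Irr}(G)}c_\ell(\chi).$$
*In particular, $v_\ell(h(G))\ge0$ if $c_\ell(\chi)=0$ for all $\chi$.*

We do not determine the finite set left open in Theorem B, and we do not settle the conjecture in general. Standard facts on finite reductive groups can be found in [GM2], and on blocks in [Na].

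## 2. Proof of Theorem D

We use the classical factorisation, going back to Frobenius, of the determinant of the class algebra. Related determinants appear in [Ha] and [Ab].

Write $\hat K\hat L=\sum_M a_{KL}^M\hat M$ for the products of class sums, and choose $x_K\in K$. For indeterminates $t_M$, let $\mathcal A$ be the matrix with entries $\sum_M a_{KL}^Mt_M$. We have
$$a_{KL}^M=\frac{|K||L|}{|G|}\sum_\chi\frac{\chi(x_K)\chi(x_L)\overline{\chi(x_M)}}{\chi(1)},$$
and the square of the determinant of the character table is $\pm\prod_K|G|/|K|$. Hence
$$\det\mathcal A=\pm h(G)\prod_\chi\Big(\sum_M\chi(x_M)t_M\Big).$$
Define the valuation of a polynomial as the least valuation of its coefficients. Gauss's lemma gives
$$v_\ell(\det\mathcal A)=v_\ell(h(G))+\sum_\chi c_\ell(\chi).$$

The entries of $\mathcal A$ lie in the discrete valuation ring $\mathbb Z[t]_{(\ell)}$. So $v_\ell(\det\mathcal A)$ is at least the corank of $\mathcal A$ modulo $\ell$. Let $\mathbb F=\overline{\mathbb F}_\ell(t)$. The reduced matrix is the Gram matrix of the form $(z,z')\mapsto t(zz')$ on $Z(\mathbb FG)$, where $t(\hat M)=t_M$.

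The Reynolds ideal $Z(\mathbb FG)\cap\mathrm{Soc}(\mathbb FG)$ has dimension $l(G)$. It is annihilated by the Jacobson radical of $Z(\mathbb FG)$, and this radical together with the block idempotents spans $Z(\mathbb FG)$. So an element $z$ of the Reynolds ideal lies in the kernel of the form once $t(ze)=0$ for every block idempotent $e$. The corank is therefore at least $l(G)-\mathrm{bl}(G)$. ∎

**Remark 2.1.** If $\chi$ has height zero, then $c_\ell(\chi)=0$. Indeed, irreducible Brauer characters remain linearly independent after reduction. So $c_\ell(\chi)>0$ forces $\ell$ to divide all decomposition numbers of $\chi$, and then $\chi$ has positive height.

## 3. Reductive groups in non-defining characteristic

Let $\mathbf G$ be connected reductive in characteristic $p$, with Steinberg map $F$, and let $\ell\ne p$. For unipotent $u$, let $A(u)$ be the component group of its centraliser in the adjoint group. Let $\mathcal B_u$ be the variety of Borel subgroups containing $u$. Only bad primes divide $|A(u)|$ [LS].

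We use the following theorem of Geck and Malle [GM1, Theorem 3.7]; see also [Ge, §3]. It holds in every characteristic. Suppose that $Z(\mathbf G)$ is connected and that $F$ is a Frobenius map over $\mathbb F_q$. Let $\pm q^{a_\rho}/n_\rho$ be the lowest term of the degree polynomial of $\rho\in\mathrm{Irr}(\mathbf G^F)$, where $n_\rho$ is a positive integer. Then there is an $F$-stable unipotent class, with $\mathbf G^F$-class representatives $u=u_1,u_2,\dots$, such that
$$\dim\mathcal B_u=a_\rho,\qquad \sum_i|A(u_i):A(u_i)^F|\,\rho(u_i)=\pm q^{a_\rho}|A(u)|/n_\rho .\tag{1}$$

**Lemma 3.1.** *Let $Z(\mathbf G)$ be arbitrary, and let $\chi$ lie in the Lusztig series $\mathcal E(\mathbf G^F,s)$.*

(a) *If $C^\circ_{\mathbf G^*}(s)^F$ has no unipotent characters other than the trivial and Steinberg characters, then $c_\ell(\chi)=0$.*

(b) *If $F$ is a Frobenius map, there is a unipotent $u$ such that $c_\ell(\chi)\le v_\ell|A(u)|$ and $\dim\mathcal B_u$ is at most the number of positive roots of $C^\circ_{\mathbf G^*}(s)$.*

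*Proof.* Take a regular embedding $\mathbf G\subseteq\tilde{\mathbf G}$ and a character $\rho\in\mathrm{Irr}(\tilde{\mathbf G}^F)$ above $\chi$. The restriction of $\rho$ is a sum of conjugates of $\chi$. So $c_\ell(\chi)\le v_\ell(\rho(u))$ for every unipotent $u$, and (1) gives (b).

In case (a), either $\rho$ or its Alvis–Curtis dual occurs exactly once in the Gelfand–Graev character. That character is induced from a $p$-group. So $\rho$ or its dual has a value of valuation zero at a unipotent element. The unipotent values of the dual are $\mathbb Z[1/p]$-combinations of those of $\rho$, so $\rho$ itself has such a value. ∎

Characters of a quotient are characters of the group, so Theorem D gives the following.

**Corollary 3.2.** *If $F$ is a Frobenius map and $\ell\neq p$ is good for $\mathbf G$, then $v_\ell(h(X))\ge0$ for every quotient $X$ of $\mathbf G^F$.*

## 4. Proof of Theorem A

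Let $G=\mathrm{GL}^\varepsilon_n(q)$. The proof of Lemma 3.1(b) applies to the normal subgroup $H$, since it contains all unipotent elements. Here $A(u)=1$, so Theorem D settles every prime $\ell\ne p$.

If $n\le2$, every irreducible character of $H/Z$ has $p'$-degree or $p$-defect zero, so Theorem D also settles $p$. From now on let $n\ge3$, and put
$$v_q=v_p/v_p(q),\qquad N=\tbinom n2,\qquad M_m=q^m-\varepsilon^m,\qquad M=M_1.$$

### 4.1. Twisted counts

Classes and characters of $G$ are labelled by partition-valued functions $\lambda$ on $\overline{\mathbb F}_q^\times$ that are invariant under $\xi\mapsto\xi^{\varepsilon q}$ and have $|\lambda|=\sum_\xi|\lambda(\xi)|=n$. Put
$$\det\lambda=\prod_\xi\xi^{|\lambda(\xi)|}\in\mu_M,\qquad a(\lambda)=\sum_\xi\sum_i\binom{\lambda(\xi)'_i}{2},$$
where $\mu_M$ is the group of $M$th roots of unity and the prime denotes the conjugate partition.

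The class $K_\lambda$ has determinant $\det\lambda$. Under duality, $\det\lambda$ is also the central character of $\chi_\lambda$. Tensoring with characters of $G/\mathrm{SL}^\varepsilon_n(q)$ translates $\lambda$ by $\mu_M$.

By [HS, §2 and §5], $v_q(\chi_\lambda(1))=a(\lambda)$. By the same formulas and [HS, Lemma 2.2], $v_q|K_\lambda|$ and $N-2a(\lambda)$ have the same sum over the labels with prescribed sizes $|\lambda(\xi)|$.

For a character $\theta$ of $\mu_M$, take the following product over the orbits $f$ of $\xi\mapsto\xi^{\varepsilon q}$:
$$\zeta(\theta;x)=\prod_f\Big(1-\theta\big(\textstyle\prod_{\xi\in f}\xi\big)x^{|f|}\Big)^{-1}=\exp\displaystyle\sum_{m\ge1}\frac{x^m}m\sum_{\xi\in\mu_{M_m}}\theta(\mathrm{Norm}\,\xi).$$
The norm maps $\mu_{M_m}$ onto $\mu_M$. So $\zeta(\theta;x)=1$ for $\theta\neq1$, and $\zeta(1;x)=(1-\varepsilon x)/(1-qx)$. If $\eta$ has order $d$, it follows that
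$$\sum_\lambda\eta(\det\lambda)x^{|\lambda|}y^{a(\lambda)}=\prod_{j\ge1}\zeta\big(\eta^j;x^jy^{\binom j2}\big)=\prod_{d\mid j}\zeta\big(1;x^jy^{\binom j2}\big).$$
The right side counts the labels all of whose columns have length divisible by $d$.

Write $k(n)=k(\mathrm{GL}_n^\varepsilon(q))$, with $k(0)=1$ and with value $0$ outside the non-negative integers. Then
$$\sum_{|\lambda|=n}\eta(\det\lambda)=k(n/d),\qquad 0\le\sum_{|\lambda|=n}\eta(\det\lambda)a(\lambda)\le\tbinom n2k(n/d).\tag{2}$$
Differentiating at $y=1$ with $\eta=1$ gives
$$T(n):=\sum_{|\lambda|=n}a(\lambda)=\sum_{j,m\ge1}\tbinom j2M_m\,k(n-jm).\tag{3}$$

### 4.2. A lower bound

Passing from $G$ to $H/Z$ does not change the $p$-parts of class sizes or degrees. Each $G$-class inside $H$ contains at least one $H$-class, and at most $|Z|$ classes of $H$ have the same image in $H/Z$. Detect membership of $H$ by the characters of $G/H$. Then (2) gives
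$$|Z||G:H|\sum_{K\in\mathrm{Cl}(H/Z)}v_q|K|\ \ge\ Nk(n)-2T(n)-N\sum_{1<d\,\mid\,|G:H|}\varphi(d)k(n/d).$$

Suppose that the stabiliser of $\chi\in\mathrm{Irr}(G)$ in $\mathrm{Irr}(G/H)$ has order $e_0$. Its orbit has size $|G:H|/e_0$ and lies above $e_0$ characters of $H$. We have $e_0^2=\sum_{e\mid e_0}J_2(e)$, where $J_2$ is Jordan's totient. Hence
$$|Z||G:H|\sum_{\chi\in\mathrm{Irr}(H/Z)}v_q(\chi(1))=\sum_{\eta^{|Z|}=1}\ \sum_{e\,\mid\,|G:H|}J_2(e)\sum_{\lambda\ \mu_e\text{-invariant}}\eta(\det\lambda)a(\lambda).$$
A $\mu_e$-invariant label has the form $\lambda(\xi)=\bar\lambda(\xi^e)$ with $|\bar\lambda|=n/e$. It satisfies $a(\lambda)=e\,a(\bar\lambda)$ and $\det\lambda=(-1)^{(e-1)n/e}\det\bar\lambda$. Applying (2) again, we obtain
$$|Z||G:H|\,v_q(h(H/Z))\ \ge\ Nk(n)-3T(n)-\sum_{1<r\mid n}C_r\,k(n/r),\tag{4}$$
where
$$C_r=N\varphi(r)\mathbf 1_{r\,\mid\,|G:H|}+\sum_{\substack{de=r\\ d\,\mid\,|Z|,\ e\,\mid\,|G:H|}}\varphi(d)J_2(e)\,e\tbinom{n/e}2 .$$
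Since $J_2(e)\le e^2$ and $e\binom{n/e}2\le N/e$, we have
$$C_r\le N\big(2\varphi(r)+r(r-\varphi(r))\big)\le Nr^2.$$

### 4.3. Positivity

If $\gcd(n,M)=1$, the right side of (4) equals $v_q(h(G))$, which is non-negative by [HS]. So assume $\gcd(n,M)>1$.

Put $\kappa=q/(q-1)$ if $\varepsilon=+$, and $\kappa=1$ if $\varepsilon=-$. Then $k(n-i)\le\kappa q^{-i}k(n)$. For $\varepsilon=+$ this follows from $q^n-q^{n-1}\le k(n)\le q^n$ [FG, §3]. For $\varepsilon=-$ it follows from the generating function $\prod_i(1+x^i)/(1-qx^i)$. By (3),
$$T(n)\le\gamma k(n),\qquad\text{where}\quad \gamma=\kappa\sum_{m\ge1}\frac{M_mq^m}{(q^m-1)^3}.$$
Summing gives $\gamma<7$ for $q=2$, $\gamma<1.8$ for $q=3$, and $\gamma<0.9$ for $q\ge4$.

*The case $n=3$.* Here $k(1)=M$, $k(3)=M(q^2+q+1-\varepsilon)$, $T(3)=M^2+3M$ and $C_3\le12$. So the right side of (4) is at least $3M(q^2-6)$. This leaves $q=2$, $\varepsilon=-$. If $H=G$, then $C_3\le6$ and the bound is at least $72-54-18=0$. Otherwise $H/Z$ is $3^{1+2}{:}Q_8$ or $3^2{:}Q_8$, for which $v_2(h)$ is $12-6$ or $6-4$ respectively.

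*The case $q=2$, $n>3$.* Here $\varepsilon=-$ and $3\mid n$. Only $r=3,9$ contribute, and the last sum in (4) is at most $12Nk(n/3)$. For $n=6$ we have $k(2)=9$, $k(6)=324$ and $T(6)=738$, and $4860-2214-1620>0$. For $n\ge9$ the bound is at least $Nk(n)(1-21/36-12/64)>0$.

*The case $(n,q)=(4,3)$.* Here $C_2\le18$ and $C_4\le30$. The tuple $(k(1),k(2),k(4),T(4))$ is $(2,8,78,48)$ or $(4,16,188,144)$. The bound is at least $120$ or $288$ respectively.

*The remaining cases.* It suffices to show that $3\gamma/N+\delta\le1$, where
$$\delta=\kappa\sum_{1<r\mid n}r^2q^{n/r-n}.$$
For $(n,q)=(6,3)$ the left side is at most $0.36+11/18<1$. In the other cases,
$$\delta\le\kappa n^2q^{-n}\sum_{j\le n/2}q^j/j^2\le\tfrac12\kappa n^2q^{-n/2},$$
and the last expression decreases in both $n$ and $q$. This gives the following bounds.

| Range | $3\gamma/N\le$ | $\delta\le$ |
|---|---|---|
| $n=4,\ q\ge5$ | $0.45$ | $0.40$ |
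| $n\ge5,\ q\ge4$ | $0.27$ | $0.53$ |
| $n\ge8,\ q=3$ | $0.20$ | $0.60$ |

Theorem A follows. ∎

## 5. Groups of bounded rank

**Proposition 5.1.** *For each fixed Lie type, $h(S)$ is an integer for all sufficiently large simple groups $S$ of that type.*

*Proof.* By Theorem A we may exclude type $A$. Write $S=\mathbf G^F/Z$, with $\mathbf G$ simply connected of rank $r$. Let $q$ be the absolute value of the eigenvalues of $F$ on the character lattice. Implied constants depend only on the type.

Suppose that the connected centraliser of a semisimple element has semisimple rank at least $j$. The element is central in this centraliser, whose centre has $O(q^{r-j})$ rational points. There are boundedly many classes of such centralisers, so there are $O(q^{r-j})$ classes of such elements. This holds in both $\mathbf G$ and $\mathbf G^*$. Moreover, Lusztig series have bounded size.

*The prime $p$.* Only $O(q^{r-1})$ characters have degree divisible by $p$. On the other hand, $S$ has $\gg q^r$ regular semisimple classes, each of size divisible by $|S|_p$. So $v_p(h(S))\geq0$ for large $q$.

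Suppose next that $F$ is a Frobenius map. By Corollary 3.2 only the bad primes $\ell\ne p$ remain.

*Claim.* Let $\mathbf L^*$ be an $F$-stable Levi subgroup of $\mathbf G^*$ of semisimple rank $j<r$, with dual $\mathbf L\le\mathbf G$, and put $\mathbf T=Z(\mathbf L^*)^\circ$. Suppose that $|\mathbf T^F|_\ell=O(1)$ and that $\mathbf L^F$ is not $\ell$-nilpotent. Then $l(S)-\mathrm{bl}(S)\gg q^{r-j}$ for large $q$.

To prove this, note that the $|Z|$th powers of the $\ell'$-elements form a subgroup of bounded index in $\mathbf T^F$. The condition $C_{\mathbf G^*}(s)=\mathbf L^*$ fails only on a fixed finite union of proper closed subgroups of $\mathbf T$. So it holds for all but $O(q^{r-j-1})$ elements $s$ of this subgroup. We thus get $\gg q^{r-j}$ conjugacy classes of such $s$.

For each of them, Bonnafé and Rouquier [BR] show that Lusztig induction gives a Morita equivalence between the sums of $\ell$-blocks of $\mathbf L^F$ and $\mathbf G^F$ attached to $s$. The former sum contains the principal block tensored with the linear character $\hat s$. This block has at least two irreducible Brauer characters, because $\mathbf L^F$ is not $\ell$-nilpotent. Since $\hat s$ is trivial on $Z$, the corresponding block of $\mathbf G^F$ dominates a block of $S$ with the same Brauer characters. Non-conjugate elements $s$ give distinct blocks, which proves the Claim.

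*The primes $\ell=2,3$.* Always $c_\ell(\chi)\le v_\ell|S|=O(\log q)$. So Lemma 3.1(a) gives $\sum_\chi c_\ell(\chi)=O(q^{r-2}\log q)$. By Theorem D it suffices to apply the Claim with $j=1$.

Choose $\varepsilon=\pm1$ with $v_\ell(q+\varepsilon)\le1$. Then every cyclotomic polynomial $\Phi$ other than $x-\varepsilon$ satisfies $v_\ell(\Phi(q))\le1$. Let $W\phi$ be the Weyl coset of $(\mathbf G^*,F)$, and let $\psi$ be the diagram automorphism in $\varepsilon W\phi$.

Outside type $A$, the set $J$ of simple roots orthogonal to the highest root $\alpha_0$ has $r-1$ elements. A twisted Coxeter element $w\in W_J\psi$ fixes $\alpha_0$ and has no eigenvalue $1$ on $\alpha_0^\perp$ [Sp, §7]. So $\varepsilon w\in W\phi$ defines an $F$-stable Levi subgroup with roots $\pm\alpha_0$, for which $|\mathbf T^F|_\ell$ is bounded. Finally, $\mathbf L^F$ contains $\mathrm{SL}_2(q)$ and so is not $\ell$-nilpotent for $q>3$.

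*The prime $\ell=5$ in type $E_8$.* The only unipotent class with $5\mid|A(u)|$ is $E_8(a_7)$, and it has $\dim\mathcal B_u=16$ [LS]. A simply laced root system with at least $16$ positive roots has rank at least $5$. So Lemma 3.1(b) gives $\sum_\chi c_5(\chi)=O(q^3)$. Apply the Claim to a Levi subgroup of type $A_3$ with $|\mathbf T^F|=(q\mp1)^5$ prime to $5$. This is allowed because $\mathrm{SL}_4^\pm(q)$ is perfect of order divisible by $5$. It gives $l(S)-\mathrm{bl}(S)\gg q^5$, and Theorem D applies.

*Suzuki and Ree groups.* For $\ell\neq p$ the Sylow $\ell$-subgroups are abelian, except for $\ell=3$ in ${}^2F_4(Q)$, where $Q=q^2$. In the abelian cases all heights are zero [KM], so Remark 2.1 and Theorem D apply.

In ${}^2F_4(Q)$, apart from two classes, every semisimple centraliser is a torus, or $\mathrm{SL}_2(Q)\times C_{Q\pm1}$, or a $3'$-group ${}^2B_2(Q)\times C$ with $C$ cyclic [Sh]. The last kind gives characters of $3$-defect zero. Hence Lemma 3.1(a) gives $\sum_\chi c_3(\chi)=O(\log Q)$. The proof of the Claim, applied to $\mathrm{SL}_2(Q)\times C_{Q-1}$, gives $l(S)-\mathrm{bl}(S)\gg Q$. ∎

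## 6. Classical groups of large rank

Let $G_m$ denote $\mathrm{Sp}_{2m}(q)$, $\mathrm{SO}_{2m+1}(q)$ with $q$ odd, or $\mathrm{SO}^\pm_{2m}(q)$. Here $\mathrm{SO}$ refers to the connected algebraic group. All implied constants in this section are absolute. Put $P(x)=\prod_{i\ge1}(1-x^i)^{-1}$.

### 6.1. Labels

Consider the orbits $f$ of the maps $\xi\mapsto\xi^q$ and $\xi\mapsto\xi^{-1}$ on $\overline{\mathbb F}_q^\times\setminus\{\pm1\}$. Write $|f|=2d_f$, and define $\tau_f=\pm1$ by $\xi^{q^{d_f}}=\xi^{\tau_f}$ for $\xi\in f$. Through $\xi\mapsto\xi+\xi^{-1}$, these orbits correspond to the monic irreducible polynomials other than $x\pm2$, and $d_f$ is the degree.

A *label* is a family of partitions $\lambda=(\lambda_f)$, of size $|\lambda|=\sum_f d_f|\lambda_f|$. There are at most $k(\mathrm{GL}_j(q))\le q^j$ labels of size $j$. Given signs $\eta_f$, put $\eta(\lambda)=\prod_f\eta_f^{|\lambda_f|}$.

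Call a class *quadratic* if its semisimple part has square $1$. Call a character *quadratic* if it lies in a series $\mathcal E(G_m,s)$ with $s^2=1$.

Split off the generalised $\pm1$-eigenspaces. By [Wa], the classes of $G_n$ correspond to the pairs consisting of a label $\lambda$ and a quadratic class of $G_{n-|\lambda|}$. By Jordan decomposition [Lu], the same holds for characters. In type $D$, the signs of the two groups differ by $\tau(\lambda)$. By convention, $\mathrm{SO}_0^+$ has two quadratic classes and two quadratic characters, and $\mathrm{SO}^-_0$ has none.

Under these correspondences, each of $|C_{G_n}(x)|$, $\chi(1)_p$ and $(|G_n|/\chi(1))_{p'}$ is a product. One factor is the same quantity for $G_{n-|\lambda|}$. The others are the same quantity for the unipotent class or character $\lambda_f$ of $\mathrm{GL}^{\tau_f}_{|\lambda_f|}(q^{d_f})$.

By induction on $m$, the numbers of quadratic classes and quadratic characters of $G_m$ are equal. Counting the symbols described below shows that this number is $O(e^{C\sqrt m})$ for an absolute constant $C$.

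### 6.2. The quadratic part

**Lemma 6.1.** *Let $q$ be odd. Put $d(\chi)=v_2(|G_m|/\chi(1))$ and $d(K)=v_2(|G_m|/|K|)$. Then $\sum d(\chi)\ge\sum d(K)$, where the sums run over the quadratic characters and quadratic classes of $G_m$.*

*Proof.* Choose $\varepsilon=\pm1$ with $t=\varepsilon q\equiv1\pmod4$, and put
$$b_j=v_2(t^j-1)-1=v_2(q^{2j}-1)-2>0.$$
Note that $v_2(t^j+1)=1$. For a partition $\nu$ with multiplicities $m_i$, put $\beta(\nu)=\sum_i\sum_{j\le m_i}b_j$. This is the sum of $b_j$ over the hook lengths $j$ of the last boxes of the rows. Removing $j$ parts equal to $i$ shows that
$$\sum_\nu\beta(\nu)x^{|\nu|}=P(x)B(x),\qquad B(x)=\sum_{i,j\ge1}b_jx^{ij}.$$

*Characters.* Unipotent characters of $\mathrm{Sp}_{2m}$ and $\mathrm{SO}_{2m+1}$ are labelled by symbols $(X,Y)$ with $\delta=|X|-|Y|$ odd and positive. Those of the full orthogonal group $\mathrm O^\tau_{2m}$ are labelled by ordered symbols with $\delta$ even and $(-1)^{\delta/2}=\tau$. A symbol amounts to $\delta$ together with two partitions $\alpha_1,\alpha_2$. Its hooks are the hooks of these partitions, and $m=|\alpha_1|+|\alpha_2|+\lfloor\delta^2/4\rfloor$.

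By the hook formula [Ol], the group order divided by the degree has $p'$-part
$$2^{\lfloor|X\triangle Y|/2\rfloor}\prod_{\text{hooks}}(q^{x-y}-1)\prod_{\text{cohooks}}(q^{x-y}+1).$$
Here a hook is a pair $x>y\ge0$ with $x$ in one row and $y$ absent from that row. For a cohook, $y$ is absent from the other row instead.

Exchanging the odd entries of the two rows interchanges the hooks and cohooks of odd length. It preserves those of even length, the rank, and $X\triangle Y$. For even $\delta$ it changes $\delta/2$ by $m$ modulo $2$. If $\varepsilon=-1$, we relabel the characters in this way. We may then replace $q$ by $t$ in the formula, up to sign, and the sign condition becomes $(-1)^{\delta/2}=\tau\varepsilon^m$.

With $g=\mathbf 1_X-\mathbf 1_Y$, we have
$$\#\text{cohooks}-\#\text{hooks}=\sum_{x>y}g(x)g(y)=\tfrac12(\delta^2-|X\triangle Y|).$$
So the $2$-adic valuation of the displayed product is $2m+\sum_{\text{hooks}}b_{x-y}$.

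For $s^2=1$, the centraliser of $s$ in the dual group is $\mathrm{Sp}\times\mathrm{Sp}$ in type $B$, $\mathrm{SO}\times\mathrm O$ in type $C$, and $\mathrm S(\mathrm O\times\mathrm O)$ in type $D$. A pair of symbols involves four partitions $\alpha_i$. In types $B$ and $C$ each pair gives one character, and
$$d(\chi)\ge2m+\beta(\alpha_1)+\dots+\beta(\alpha_4).\tag{5}$$
In type $D$, call a pair *degenerate* if $X=Y$ in both symbols. A degenerate pair gives two characters satisfying (5). The other pairs correspond two-to-one to characters, and these satisfy (5) with $2m-1$ in place of $2m$.

*Classes.* A quadratic class of the full isometry group is given by a multiplicity space $U$ for each eigenvalue $\pm1$ and each Jordan block size $i$. Each $U$ carries a non-degenerate symplectic or symmetric form. The centraliser is a $p$-group extended by $\prod\mathrm{Isom}(U)$ [Wa].

Write $U$ as the orthogonal sum of $j$ standard planes and a remainder. In the symplectic case the remainder is $0$. In the symmetric case the standard plane is $\langle1,1\rangle$, and the remainder is one of $0$, $\langle1\rangle$, $\langle\omega\rangle$, $\langle1,\omega\rangle$, with $\omega$ a fixed non-square. Both $j$ and the remainder are uniquely determined. In every case the order formulas give
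$$v_2|\mathrm{Isom}(U)|=\dim U+b_1+\dots+b_j.$$

Let $\nu_\pm$ be the partition that has, for each $i$, as many parts equal to $i$ as there are standard planes for the eigenvalue $\pm1$ and block size $i$. These partitions contribute $|\nu_+|+|\nu_-|$ to $m$. The determinant of the element depends only on the remainders. In the orthogonal case, so does the square class of the determinant of the ambient form. Since $\sum\dim U$ is at most the ambient dimension, in types $B$ and $C$ we get
$$d(K)\le2m+\beta(\nu_+)+\beta(\nu_-).\tag{6}$$

In type $D$, an $\mathrm O$-class inside $\mathrm{SO}$ splits exactly when it has no Jordan block of odd size. Equivalently, all remainders vanish and all parts of $\nu_\pm$ are even. A split class gives two classes satisfying (6). Any other class gives one class, which satisfies (6) with $2m-1$ in place of $2m$.

*Comparison.* We compare generating functions in $m$ coefficientwise. In types $B$ and $C$, let $R(x)$ count the quadratic classes, and hence also the quadratic characters. By (5) and (6),
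$$\sum(d(\chi)-2m)x^m\ge4BR\ge2BR\ge\sum(d(K)-2m)x^m.$$

In type $D$, fix $\tau\varepsilon^m$, which is the square class of the determinant of the form. Let $R$ count the pairs of symbols, and let $R'$ count the quadratic $\mathrm O$-classes inside $\mathrm{SO}$. Degenerate pairs and split classes are counted by the same series $D$. It equals $P(x^2)^2$ if $\tau\varepsilon^m=1$, and $0$ otherwise.

Equality of the numbers of classes and characters gives $R'+D=\frac12R+\frac32D$. Hence $R'=\frac12(R+D)\le R$, and
$$\begin{aligned}\sum(d(\chi)-2m+1)x^m&\ge2BR+(6B(x^2)+2)D\\&\ge2BR'+(2B(x^2)+2)D\ \ge\ \sum(d(K)-2m+1)x^m.\end{aligned}$$
This proves the lemma. ∎

### 6.3. Estimates for labels

For odd $q$ and $\xi\in f$, put $\sigma_f=\xi^{(q^{d_f}-\tau_f)/2}=\pm1$. Then $\sigma(\lambda)$ is the spinor norm of the part of an orthogonal transformation labelled by $\lambda$.

Call a function $w(\lambda)=\sum_fw_f(\lambda_f)$ *admissible* if $w_f$ depends only on $(d_f,\tau_f)$ and
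$$0\le w_f(\nu)\le\log|\mathrm{GL}_{|\nu|}^{\tau_f}(q^{d_f})|.$$

**Lemma 6.2.** *Let $w$ be admissible, and let the sums below run over the labels of size $j$.*

(a) *If $w_f((1))=0$ for all $f$, then $\sum w(\lambda)=O(q^j\log q)$.*

(b) *If $q$ is odd and $\eta\in\{\sigma,\sigma\tau\}$, then $\sum\eta(\lambda)=O(q^{2j/3})$ and $\sum\eta(\lambda)w(\lambda)=O(q^{2j/3}\log q)$.*

(c) *If $q$ is odd, then $O(q^{2j/3})$ labels of size $j$ are invariant under $\xi\mapsto-\xi$.*

*Proof.* Put $W_f(y)=\sum_\nu w_f(\nu)y^{|\nu|}$. For any signs $\eta_f$, the generating functions of $\eta$ and $\eta w$ are $\Lambda$ and $\Lambda W$, where
$$\Lambda=\prod_fP(\eta_fx^{d_f}),\qquad W=\sum_f\frac{W_f(\eta_fx^{d_f})}{P(\eta_fx^{d_f})}.$$
For $|y|\le2^{-2/3}$ we have
$$\log P(y)=y+O(|y|^2),\qquad W_f(y)/P(y)=w_f((1))y+O(d_f|y|^2\log q).$$
Work on the disc $|x|\le q^{-2/3}$. At most $q^d$ orbits have $d_f=d$, so the error terms sum to $O(1)$ and $O(\log q)$ respectively.

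In (a), take all $\eta_f=1$. Then $W=O(\log q)$ on the disc, so its $i$th coefficient is $O(q^{2i/3}\log q)$. The $i$th coefficient of $\Lambda$ is at most $q^i$, and (a) follows.

In (b), the quadratic character of $\mu_{q^d-\tau}$ has sum zero. All but $O(q^{d/2})$ elements of this group lie in orbits with $(d_f,\tau_f)=(d,\tau)$. So the sum of $\eta_f$ over these orbits is $O(q^{d/2})$. Hence $\Lambda=O(1)$ and $W=O(\log q)$ on the disc, and Cauchy's estimate applies.

In (c), the generating function is $\prod_{f=-f}P(x^{d_f})\prod_{\{f,-f\},\,f\ne-f}P(x^{2d_f})$. An orbit with $f=-f$ corresponds to an even polynomial or to $x$, so there are at most $q^{d/2}$ such orbits with $d_f=d$. The product is therefore bounded on the disc. ∎

### 6.4. Proof of Theorem B

Let $G=G_n$ and $\ell\in\{2,p\}$. Write $\lg z=v_\ell(z)\log\ell$. We first show that, for all large $n$ and all $q$,
$$\lg h(G)\ge q^{n-2}\log2.\tag{7}$$

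Let $\ell=p$. By §6.1 and Lemma 6.2(a), both $\sum_K\lg(|G|/|K|)$ and $\sum_\chi\lg\chi(1)$ are
$$O\Big(\sum_me^{C\sqrt m}(m+1)^2q^{n-m}\log q\Big)=O(q^n\log q).$$
Since $k(G)\ge q^n$ and $\lg|G|\ge n(n-1)\log q$, we obtain (7).

Let $\ell=2\ne p$, and compare the classes and characters with a given label $\lambda$. By Lemma 6.1, the quadratic parts contribute non-negatively to $v_2(h(G))$. As in [HS, §2], each $f$ contributes, for each class with this label, the valuation of the integer
$$\prod\big((\tau_fq^{d_f})^{\text{hook length}}-1\big),$$
where the product runs over the boxes of $\lambda_f$ that are not last in their row. Fix an orbit $f_0$ with $d_{f_0}=1$. Its product is even whenever $\lambda_{f_0}$ has a part equal to $2$. Removing such a part shows that this happens for $k(G_{n-2})\ge q^{n-2}$ classes. This proves (7).

For even $q$, the group $G$ is already simple. For odd $q$, the simple group is $S=G'/Z$ with $|G:G'|\le2$ and $Z\le\{\pm1\}$. Call the following *exceptional*:

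* classes fixed by multiplication by $-1$, if $Z\ne1$;
* characters that become reducible on $G'$;
* classes inside $G'$ that split into two $G'$-classes.

The first two kinds have labels invariant under $\xi\mapsto-\xi$. The last two kinds are equal in number, by Brauer's permutation lemma. So there are $O(q^{2n/3})$ exceptional objects, by Lemma 6.2(c).

The other classes inside $G'$ give classes of $S$ of the same size, $|Z|$ to one. The other characters trivial on $Z$ give characters of $S$ of the same degree, $|G:G'|$ to one. With $E=n^2q^{2n/3}\log q$, this yields
$$\lg h(S)=\frac1{|Z|}\sum_{K\subseteq G'}\lg|K|-\frac1{|G:G'|}\sum_{Z\le\ker\chi}\lg\chi(1)+O(E).$$

If $G'\ne G$, membership of $G'$ is detected by the spinor norm. If $Z\neq1$, then $\chi(-1)/\chi(1)$ is the spinor norm of $s$ for $\chi\in\mathcal E(G,s)$. By §6.1 and Lemma 6.2(b), the sums of $\lg|K|$ and $\lg\chi(1)$ twisted by these signs are $O(E)$. In type $D$ we impose the sign condition on labels by the factor $(1\pm\tau(\lambda))/2$. Hence
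$$\lg h(S)=\frac{\lg h(G)}{|Z||G:G'|}+O(E)\ \ge\ \tfrac14q^{n-2}\log2-O(n^2q^{2n/3}\log q).$$
This is positive for all $n\ge n_0$, where $n_0$ does not depend on $q$.

Corollary 3.2 covers all other primes. So the conjecture holds for every simple group of type $B$, $C$ or $D$ of rank at least $n_0$. Theorem A covers type $A$, Proposition 5.1 applies to the finitely many remaining Lie types, and [Hi] covers the alternating groups. Theorem B now follows from the classification of finite simple groups. ∎

## 7. Proof of Theorem C

The nilpotent case [Nil] combines a lower bound for the product of class sizes with the degree-sum formula. We need a version of this idea with operators. In this section logarithms are to base $p$, and $d(\chi)=v_p(|X|/\chi(1))$ and $d(K)=v_p(|X|/|K|)$ for characters and classes of a group $X$. We use Glauberman's lemma and correspondence freely [Is, Chapter 13].

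**Lemma 7.1.** *Let $a,b$ be commuting $p'$-automorphisms of a $p$-group $R$, and let $C=C_R(a,b)$. Put*
$$\mathcal X_R(a,b)=\sum_{\theta\in\mathrm{Irr}(R)^{\langle a,b\rangle}}d(\theta),\qquad \mathcal Y_R(a,b)=\sum_{u}\log|C_R(a,u)|,$$
*where $u$ runs over class representatives of $C$. Then $2\mathcal X_R(a,b)\ge\mathcal Y_R(a,b)+\mathcal Y_R(b,a)$.*

*Proof.* There are $k=k(C)$ invariant characters $\theta$, and $\sum\theta(1)^2\le|R|$. The arithmetic–geometric mean inequality gives $2\mathcal X_R(a,b)\ge k\log(k|R|)$.

Choose $(u,u')$ uniformly among the $k|C|$ commuting pairs in $C$. The class of each coordinate is then uniformly distributed. The mean of $|C_C(u)||C_C(u')|$ is at most $(k|C|)^2/(k|C|)=k|C|$. By concavity of the logarithm,
$$2\sum_u\log|C_C(u)|\le k\log(k|C|).$$
Finally, $|C_R(a,u)|\le|C_R(a):C||C_C(u)|$, and similarly for $b$. Since $|C_R(a):C||C_R(b):C|\le|R:C|$, we get $\mathcal Y_R(a,b)+\mathcal Y_R(b,a)\le k\log(k|R|)$. ∎

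Let $G$ be metanilpotent and let $p$ be a prime. Put $P=O_p(G)$ and $V=O_{p'}(G)$. Then $G/PV=Q\times A$, with $Q$ a $p$-group and $A$ a $p'$-group. Choose a Sylow $p$-subgroup $S$ and a Hall $p'$-subgroup $H$, so that $Q=S/P$ and $A=H/V$.

The group $G$ is the fibre product of $G/V=S\rtimes A$ and $G/P=H\rtimes Q$ over $Q\times A$. Thus $S$ acts on $H$ through $Q$, centralising $H/V$. Also $A$ stabilises every $R$ with $P\le R\le S$.

For $x\in H$, let $R_x$ be the stabiliser in $S$ of the $V$-class of $x$. The actions of $S$ and $H$ on $V$-classes commute. By Glauberman's lemma, $R_x$ is therefore also the stabiliser of the class of $x$ in any subgroup of $H$ containing $V$ and $x$. Let $w_R(a,b)$ be the number of commuting pairs $(x,y)$ in $H$ that lie over $(a,b)\in A^2$ and have $R_x=R$.

*Symmetry.* The sum $\sum_{R'\ge R}w_{R'}(a,b)$ is $|V|$ times the number of $V$-classes over $a$ fixed by both $R$ and $b$. By Glauberman's lemma, it equals $|V:C_V(R)|$ times the number of commuting pairs in $C_H(R)$ over $(a,b)$. This is symmetric in $a$ and $b$. Downward induction on $R$ gives $w_R(a,b)=w_R(b,a)$.

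*Classes.* The $p'$-classes of $G$ correspond to the $HQ$-orbits on $H$. The orbit of $x$ has size $|H:C_H(x)||S:R_x|$. Choose $x$ in its $V$-class to be fixed by $R_x$, and let $a$ be its image in $A$. Then
$$C_G(x)/C_V(x)\cong C_{R_x}(a)\rtimes\big(C_H(x)V/V\big).$$
Factoring out the $p'$-group $C_V(x)$ preserves the classes of $p$-elements and the $p$-parts of their centraliser orders. These classes are thus the $C_H(x)$-orbits on $\mathrm{Cl}(C_{R_x}(a))$. Burnside's lemma gives
$$|H|\sum_{K\in\mathrm{Cl}(G)}d(K)=\sum_{R,a,b}\frac{w_R(a,b)}{|S:R|}\,\mathcal Y_R(a,b).\tag{8}$$

*Characters.* The stabiliser in $G/V$ of $\beta\in\mathrm{Irr}(V)$ is $S_\beta\rtimes A_\beta$. Its Clifford cohomology class has $p'$-order, so it is inflated from a class $\alpha$ on $A_\beta$. Each $\theta\in\mathrm{Irr}(S_\beta)$ extends to its inertia group. So each $A_\beta$-orbit of characters $\theta$ gives $k_\alpha(A_\beta\cap A_\theta)$ characters $\chi$ above $\beta$, all with $d(\chi)=d(\theta)$. Here $k_\alpha$ counts irreducible $\alpha$-projective characters.

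For $B\le A$, let $H_B$ be its preimage in $H$. Let $n_R(B)$ be the number of irreducible characters of $H_B$ lying above some $\beta$ with $S_\beta=R$. Summing over $\beta$ and $\theta$ gives
$$\sum_{\chi\in\mathrm{Irr}(G)}d(\chi)=\sum_R\sum_{\theta\in\mathrm{Irr}(R)}\frac{n_R(A_\theta)\,d(\theta)}{|S:R||A:A_\theta|}.$$

Since $S$ acts coprimely and centralises $H_B/V$, an irreducible character of $H_B$ above $\beta$ has stabiliser exactly $S_\beta$. By Glauberman's correspondence, $n_R(B)$ is then the number of classes of $H_B$ with stabiliser $R$. That number is $|H_B|^{-1}\sum_{a,b\in B}w_R(a,b)$. Hence
$$|H|\sum_{\chi\in\mathrm{Irr}(G)}d(\chi)=\sum_{R,a,b}\frac{w_R(a,b)}{|S:R|}\,\mathcal X_R(a,b).\tag{9}$$

The weights in (8) and (9) are non-negative and symmetric in $a$ and $b$. Lemma 7.1 therefore gives $v_p(h(G))=\sum_\chi d(\chi)-\sum_K d(K)\ge0$. ∎
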